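\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Factorizing the odd graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the chromatic index of every odd graph. We prove that $O_d$ has a $1$-factorization if and only if $d$ is neither $3$ nor a power of $2$. This settles Biggs's problem of the footballers of Croam, posed in 1972, for all $d$.

For $d\geq 7$ not a power of $2$, we show that $O_d$ is the edge-disjoint union of two regular bipartite spanning subgraphs. These are found by coloring an amalgamation of $O_d$ fractionally, correcting the coloring in stages, and detaching it with an integral flow.
\end{abstract}

\keywords{amalgamations, detachments, odd graphs, Kneser graphs, factorization, chromatic index}

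\maketitle

\section{Introduction}

An \textit{edge-coloring} of a graph $G$ is \textit{proper} if edges with a common end receive different colors. The \textit{chromatic index} $\chi'(G)$ is the least number of colors in such a coloring. If $G$ is simple and $d$-regular, then $\chi'(G)\in\{d,d+1\}$ by Vizing's theorem. The smaller value occurs exactly when $G$ has a \textit{$1$-factorization}, that is, a partition of its edges into perfect matchings. For $d\geq 2$, the vertices of the \textit{odd graph} $O_d$ are the $(d-1)$-subsets of a $(2d-1)$-set, two being adjacent when they are disjoint. It is $d$-regular, and $O_3$ is the Petersen graph.

In 1972 Biggs \cite{Biggs72} described eleven footballers who wish to play every possible five-a-side match, the remaining man acting as referee, so that each team plays its six matches on six different weekdays. They need a $1$-factorization of $O_6$. The general question is the following.
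\begin{itemize}
\item[] For which $d$ does $O_d$ have a $1$-factorization?
\end{itemize}
\noindent The Petersen graph has none. Nor does $O_d$ when $d$ is a power of $2$, because it then has an odd number of vertices. It has been conjectured since the 1970s that there are no other exceptions (see \cite{Biggs79,FW}). Meredith and Lloyd \cite{ML} found $1$-factorizations of $O_5$ and $O_6$, and one of $O_7$ is also known (see \cite{Biggs79}). We are not aware of an earlier positive answer for any larger $d$.

Here we prove the conjecture (see Theorem \ref{main}). The plan comes from the work of Bahmanian and Rodger \cite{BR} on embedding factorizations of complete $3$-uniform hypergraphs. They merge vertices, color the edges of the resulting amalgamation in stages until all degrees are correct, and only then detach. Their detachment theorem does not apply to odd graphs, so we work directly with flow rounding, as in the proof of Baranyai's theorem \cite{Bar}.

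In Section \ref{det} we amalgamate $O_d$ and reduce the problem to finding signs on one class of vertices, together with a bounded weighting of the edges. The signs are chosen in Section \ref{sig}. The weighting is built in Section \ref{fac}, which proves the theorem for all $d\geq7$. The cases $d=5,6$ are quoted from \cite{ML}.

Other decompositions of odd graphs have been studied. Johnson and Kierstead \cite{JK} constructed explicit $2$-factorizations, but a $2$-factor splits into perfect matchings only if all its cycles are even. M\"utze, Nummenpalo and Walczak \cite{MNW} proved that $O_d$ is Hamiltonian for $d\geq4$, which gives two disjoint perfect matchings when the order is even. The use of amalgamations for graph decompositions goes back to Hilton \cite{Hil}.

General theorems provide $1$-factorizations of dense regular graphs of even order \cite{CKLOT,PR}, and of those whose nontrivial eigenvalues are small \cite{FJ}. They do not cover $O_d$, whose degree is logarithmic in its order and whose least eigenvalue is $1-d$. We share with \cite{FJ,PR} the idea of passing to regular bipartite graphs and finishing with K\"onig's theorem.

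\section{Detachments of amalgamated graphs}\label{det}

Given a map $\Psi$ from $V(G)$ onto a set, the \textit{amalgamation} of $G$ by $\Psi$ is the multigraph obtained by identifying vertices with the same image and keeping all edges. We call $G$ a \textit{detachment} of this multigraph. A \textit{weighting} is a real function on the edges, and its \textit{sum at $v$} is the total weight of the edges at $v$. A weighting with values in $[0,1]$ is regarded as a fractional coloring in which $1$ means red and $0$ means blue. We write $P+u$ for $P\cup\{u\}$ and $P-u$ for $P\setminus\{u\}$.

We need two classical results (see \cite{Sch}).

\begin{theorem}\label{classical}
Let $H$ be a bipartite graph.
\begin{itemize}
\item[\textup{(A1)}] If a weighting of $H$ with values in $[0,1]$ has an integer sum at each vertex, then some weighting with values in $\{0,1\}$ has the same sums.
\item[\textup{(A2)}] \textup{(K\"onig)} If $H$ is regular, then it has a $1$-factorization.
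\end{itemize}
\end{theorem}

\begin{lemma}\label{round}
Let $G$ be a $d$-regular graph whose vertex set is partitioned into $V_1$, $V_{-1}$ and $T$, where $V_1$ and $V_{-1}$ are independent. Let $s:T\to\{1,-1\}$ give opposite signs to adjacent vertices of $T$. Suppose that a weighting $x$ with values in $[0,1]$ has the same integer sum $r$ at every vertex, and that for each edge $uv$ with $v\in T$ and $u\notin T$,
$$x(uv)=1 \text{ if } u\in V_{s(v)},\qquad x(uv)=0\text{ if }u\in V_{-s(v)}.$$
Then $G$ is the edge-disjoint union of two regular bipartite spanning subgraphs, of degrees $r$ and $d-r$.
\end{lemma}

\begin{proof}
The edges with both ends or no end in $T$ form a bipartite graph, and $x$ is integral on all other edges. By (A1) we may assume that $x$ takes only the values $0$ and $1$. The red graph is then $r$-regular and the blue graph is $(d-r)$-regular. Adding each $v\in T$ to $V_{-s(v)}$ gives a bipartition of the red graph. Adding each $v\in T$ to $V_{s(v)}$ gives a bipartition of the blue graph.
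\end{proof}

From now on, let $k\geq6$, $G=O_{k+1}$ and $j=\lfloor k/2\rfloor\geq3$. Partition the ground set into $A$, $B$ and $C$ with $|A|=|B|=2j$. Thus $|C|=1$ if $k$ is even and $|C|=3$ if $k$ is odd. The \textit{height} of a vertex $S$ is
$$\eta(S)=|S\cap A|-|S\cap B|.$$
The \textit{label} of an edge $SS'$ is the unique element outside $S\cup S'$. We have
\begin{equation}\label{height}
\eta(S)+\eta(S')=-1,\ 1,\ 0\quad\text{according as the label lies in }A,\ B,\ C.
\end{equation}
So the vertices of positive height form an independent set $V_1$, and those of negative height form an independent set $V_{-1}$. The vertices of height $0$ are called \textit{ties}, and they form the set $T$.

A tie has the form $P\cup Q\cup D$, with $P\subseteq A$, $Q\subseteq B$, $D\subseteq C$ and $|P|=|Q|=l$. We call $l$ its \textit{level}. If $k$ is even, then $l=j$ and $D=\emptyset$. If $k$ is odd, then either $l=j$ and $|D|=1$, or $l=j-1$ and $D=C$. A tie of level $l$ has $2j-l$ neighbors of height $1$ and $2j-l$ neighbors of height $-1$. Any other neighbor is a tie. In that case $l=j$, and the neighbor meets $A$ in $A\setminus P$ and $B$ in $B\setminus Q$.

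We amalgamate $G$ by the map $S\mapsto|\eta(S)|$. The \textit{type} of an edge is its pair of ends in this amalgamation.

\begin{example}
\textup{For $k=6$, the $1716$ vertices of $O_7$ are merged into the vertices $0,1,\dots,6$, which represent $400$, $600$, $450$, $180$, $72$, $12$ and $2$ vertices respectively. The amalgamation is a path with multiple edges, and with loops at $0,2,4,6$.}
\end{example}

\begin{lemma}\label{criterion}
Suppose that $s:T\to\{1,-1\}$ gives opposite signs to adjacent ties, and that $y$ is a weighting of $G$ such that
\begin{itemize}
\item[\textup{(Y1)}] $y(uv)=s(v)\eta(u)$ for each edge $uv$ with $v\in T$ and $u\notin T$;
\item[\textup{(Y2)}] $y$ has sum $0$ at every vertex; and
\item[\textup{(Y3)}] if $k$ is odd, then $|y|\leq1$; if $k$ is even, then $|y|\leq (j-1)/j$ on edges of type $\{1,2\}$, $|y|\leq 2j/(2j+1)$ on edges of type $\{2,3\}$, and $y=0$ on edges whose type is none of $\{0,1\}$, $\{1,2\}$, $\{2,3\}$.
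\end{itemize}
Then $G$ is the edge-disjoint union of two regular bipartite spanning subgraphs, one of degree $\lceil k/2\rceil$.
\end{lemma}

\begin{proof}
We first give the amalgamation a fractional coloring $x_0$. If $k$ is odd, let $x_0=1/2$ on every edge. If $k$ is even, define $x_0$ by the following table.
$$
\begin{array}{c|ccccc}
\text{type}&\{0,0\}&\{0,1\}&\{1,2\}&\{2,2\}&\text{other}\\ \hline
x_0&0&\dfrac12&\dfrac{j-1}{2j}&\dfrac{3j^2+2j+1}{4j^2+2j}&\dfrac{j}{2j+1}\rule{0pt}{24pt}
\end{array}
$$
All these values lie in $[0,1]$.

We claim that $x_0$ has sum $\lceil k/2\rceil$ at every vertex of $G$. This is clear for odd $k$, so let $k=2j$. A tie has $2j$ edges of type $\{0,1\}$ and one of type $\{0,0\}$, giving the sum $j$. A vertex of height $\pm1$ has $j+1$ edges of type $\{0,1\}$ and $j$ of type $\{1,2\}$, again giving $j$. A vertex of height $\pm2$ has $j+1$ edges of type $\{1,2\}$, $j-1$ of type $\{2,3\}$ and one of type $\{2,2\}$, and
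$$\frac{(j+1)(j-1)}{2j}+\frac{(j-1)j}{2j+1}+\frac{3j^2+2j+1}{4j^2+2j}=j.$$
Every other vertex has $2j+1$ edges of weight $j/(2j+1)$. This proves the claim.

Put $x=x_0+y/2$. By (Y1) and (Y3), $x$ has values in $[0,1]$, and by (Y2) it has the same sums as $x_0$. By (Y1), it takes the values prescribed in Lemma \ref{round} on the edges of type $\{0,1\}$. That lemma gives the result.
\end{proof}

\section{Signing the ties}\label{sig}

Partition each of $A$ and $B$ into $j$ numbered \textit{pairs}, and in each pair call one element \textit{first} and the other \textit{second}. Let $P$ be a subset of $A$ or of $B$. A pair is \textit{empty}, \textit{mixed} or \textit{full} in $P$ according as $P$ contains $0$, $1$ or $2$ of its elements. Let $M(P)$ be the set of mixed pairs, and let $h(P)=|M(P)|$. Note that $h(P)\equiv|P|\pmod2$. We call $P$ \textit{pure} if $h(P)=0$, and a \textit{transversal} if $h(P)=j$. Two pure sets are \textit{close} if one is obtained from the other by replacing one full pair with another.

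To \textit{swap} a mixed pair of $P$ is to replace the element of $P$ in that pair by the other element. Let $\omega(P)=(-1)^a$, where $a$ is the number of mixed pairs whose second element lies in $P$. A swap changes the sign of $\omega$, and taking the complement in $A$ or $B$ multiplies $\omega(P)$ by $(-1)^{h(P)}$.

\begin{lemma}\label{tau}
Let $j\geq3$ and $|B|=2j$. There is a function $\tau$ from the $j$-subsets of $B$ to $\{1,-1\}$ such that $\tau(B\setminus Q)=(-1)^{j+1}\tau(Q)$ for all $Q$, and $\tau$ takes both values on the $j$-subsets of every $(j+1)$-set.
\end{lemma}

\begin{proof}
For $j=3$, let $B=\mathbb Z_5\cup\{*\}$. Give $\{*,u,v\}$ and its complement the value $1$ if $u-v=\pm1$, and the value $-1$ otherwise. Both values occur in a $4$-set containing $*$, since neither the pentagon nor its complement contains a triangle. Both occur in $\mathbb Z_5-u$, since $u$ has a neighbor and a non-neighbor in the pentagon.

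Given $\tau$ on $B$, let $B'=B+b+b'$ and fix a $j$-subset $E$ of $B$. For $j$-subsets $Q$ of $B$, put $\tau'(Q+b)=\tau(Q)$ and $\tau'(Q+b')=-\tau(Q)$. For $(j+1)$-subsets $Q$ of $B$, put $\tau'(Q)=(-1)^{|Q\cap E|}$ and $\tau'(B'\setminus Q)=(-1)^{j+2}\tau'(Q)$. The rule for complements holds for $\tau'$.

Let $Z\subseteq B'$ have size $j+2$. If $Z$ contains both $b$ and $b'$, then $\tau'(Z-b)=-\tau'(Z-b')$. If it contains exactly one of them, apply the property of $\tau$ to $Z\cap B$. If it contains neither, then it meets both $E$ and $B\setminus E$, and deleting an element from each in turn gives opposite values.
\end{proof}

\begin{lemma}\label{signs}
Suppose that $k+1$ is not a power of $2$, and let $l$ be the level of a tie. There are signs $s(P,Q)\in\{1,-1\}$, for $l$-sets $P\subseteq A$ and $Q\subseteq B$, with the following properties.
\begin{itemize}
\item[\textup{(S1)}] Swapping a mixed pair of $P$ changes $s(P,Q)$.
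\item[\textup{(S2)}] If $P$ is not a transversal, then swapping a mixed pair of $Q$ changes $s(P,Q)$.
\item[\textup{(S3)}] If $P$ is a transversal (so that $l=j$), then $\left|\sum_{z\in Z}s(P,Z-z)\right|\leq j-1$ for every $(j+1)$-set $Z\subseteq B$.
\item[\textup{(S4)}] If $l=j$, then $s(A\setminus P,B\setminus Q)=-s(P,Q)$.
\item[\textup{(S5)}] If $l$ is even, then $l\geq4$, and for pure $P$ and $Q$ the sign $s(P,Q)=\sigma(P)$ depends only on $P$. Moreover, the pure $l$-subsets of $A$ have a perfect matching in which matched sets are close and have opposite values of $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $l=j$. If $P$ is not a transversal, let $\varepsilon(P)$ be $1$ or $-1$ according as the lowest numbered pair not mixed in $P$ is full or empty. With $\tau$ as in Lemma \ref{tau}, put
$$s(P,Q)=\begin{cases}\omega(P)\tau(Q)&\text{if $P$ is a transversal},\\ \varepsilon(P)\omega(P)\omega(Q)&\text{otherwise}.\end{cases}$$
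Properties (S1)--(S3) are immediate. Taking complements multiplies the first expression by $(-1)^j(-1)^{j+1}=-1$. It multiplies the second by $-(-1)^{h(P)+h(Q)}=-1$. This proves (S4).

If $j$ is even, then $j\geq4$, and for pure $P,Q$ we have $s(P,Q)=1$ exactly when pair number $1$ is full in $P$. Closeness defines a $(j/2)$-regular bipartite graph between the pure sets of the two signs. By (A2) it has a perfect matching, which proves (S5).

Now let $l=j-1$, so $k=2j+1$. No $l$-set is a transversal, and (S3) and (S4) are vacuous. If $l$ is odd, put $s(P,Q)=\omega(P)\omega(Q)$.

If $l=2m$, then $k+1=4(m+1)$, so $m+1$ is not a power of $2$ and $m\geq2$. By Kummer's theorem, $\binom{2m+1}{m}$ is odd exactly when $m+1$ is a power of $2$. Hence the number $\binom{2m+1}{m}$ of pure $l$-subsets of $A$ is even. Under closeness these sets form a Johnson graph. A connected vertex-transitive graph of even order has a perfect matching \cite[Theorem 3.5.1]{GR}, so we may choose one. Let $\sigma$ take opposite values on each two matched sets. Put $s(P,Q)=\sigma(P)\omega(Q)$ if $P$ is pure, and $s(P,Q)=\omega(P)\omega(Q)$ otherwise. Then (S1), (S2) and (S5) hold.
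\end{proof}

Swaps will cancel most of the weights that we use. Pure sets admit no swap, and the next lemma deals with them.

\begin{lemma}\label{pure}
Let $l$ be even, take $\sigma$ from \textup{(S5)}, and extend it by $0$ to the $l$-subsets of $A$ that are not pure. For $(l+1)$-sets $Z\subseteq A$, put $g(Z)=\sum_{z\in Z}\sigma(Z-z)$. There are numbers $F(P,R)$ and $F'(Z,W)$, for subsets $R\subset P$ and $Z\subset W$ of $A$ with $|R|=l-1$, $|P|=l$, $|Z|=l+1$ and $|W|=l+2$, such that
\begin{itemize}
\item[\textup{(F1)}] $\sum_RF(P,R)=\sigma(P)$ and $\sum_PF(P,R)=0$;
\item[\textup{(F2)}] $|F(P,R)|\leq1/2$ if $h(P)=0$, $|F(P,R)|\leq1/4$ if $h(P)=2$, and $F(P,R)=0$ otherwise; and
\item[\textup{(F3)}] $\sum_WF'(Z,W)=g(Z)$, $\sum_ZF'(Z,W)=0$ and $|F'(Z,W)|\leq(l+1)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=N\cup p$ and $P'=N\cup p'$ be matched pure sets, where $p,p'$ are pairs and $\sigma(P)=1$. For each $u\in p$ and $u'\in p'$, consider the following two paths in the lattice of subsets of $A$:
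$$P,\ N+u,\ N+u+u',\ N+u',\ P'\qquad\text{and}\qquad P,\ P+u',\ N+u+u',\ P'+u,\ P'.$$
Give the edges of each path the weights $\frac14,-\frac14,\frac14,-\frac14$ in this order. Sum over all $u,u'$ and all matched $P,P'$. The paths of the first kind define $F$, and those of the second kind define numbers $H(P,Z)$ for $l$-sets $P$ and $(l+1)$-sets $Z\supset P$.

Each of $F$ and $H$ has sum $\sigma(P)$ at every $l$-set $P$, and sum $0$ at every set of any other size. An edge at a pure $l$-set lies on at most two of the paths. An edge at an $l$-set with two mixed pairs lies on at most one, because that set determines $\{P,P'\}$, $u$ and $u'$. This proves (F1) and (F2), and shows that $|H|\leq1/2$.

Put $F'(Z,Z+z)=\sum_{w\in Z}H(Z-w,Z-w+z)$. Then $|F'|\leq(l+1)/2$, and
$$\sum_{z\notin Z}F'(Z,Z+z)=\sum_{w\in Z}\big(\sigma(Z-w)-H(Z-w,Z)\big)=g(Z).$$
Finally,
$$\sum_{z\in W}F'(W-z,W)=\sum_{w\in W}\ \sum_{z\in W-w}H(W-w-z,W-w)=0.\qedhere$$
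\end{proof}

\section{Factorizing the odd graphs}\label{fac}

We can now answer Biggs's question for every $d$.

\begin{theorem}\label{main}
Let $d\geq2$. The odd graph $O_d$ has a $1$-factorization if and only if
\begin{itemize}
\item[\textup{(i)}] $d$ is not a power of $2$, and
\item[\textup{(ii)}] $d\neq3$.
\end{itemize}
Thus $\chi'(O_d)=d$ if \textup{(i)} and \textup{(ii)} hold, and $\chi'(O_d)=d+1$ otherwise. If $d\geq7$ satisfies \textup{(i)}, then $O_d$ is the edge-disjoint union of two regular bipartite spanning subgraphs, of degrees $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$.
\end{theorem}

\begin{proof}
Condition (i) is necessary because otherwise the order $\binom{2d-1}{d-1}$ is odd. Condition (ii) is necessary because the Petersen graph has no $1$-factorization.

For sufficiency, $O_5$ and $O_6$ have $1$-factorizations by \cite{ML}. So let $d=k+1\geq7$ satisfy (i). By (A2) it is enough to prove the last assertion. Give each tie $P\cup Q\cup D$ the sign $s(P,Q)$ supplied by Lemma \ref{signs} for its level. By (S4), adjacent ties have opposite signs. It remains to construct a weighting $y$ as in Lemma \ref{criterion}.

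Let $(X,Y)$ be $(A,B)$ or $(B,A)$, let $D$ be the intersection of some tie with $C$, and let $l$ be the level of that tie. The \textit{staircase} $(X,Y,D)$ has four \textit{layers}, consisting of the vertices
$$
\begin{array}{ll}
[P,Q]_0=P\cup Q\cup D,&|P|=l,\ |Q|=l,\\[2pt]
{}[P,Z]_1=(X\setminus P)\cup(Y\setminus Z)\cup(C\setminus D),&|P|=l,\ |Z|=l+1,\\[2pt]
{}[R,Z]_2=R\cup Z\cup D,&|R|=l-1,\ |Z|=l+1,\\[2pt]
{}[R,W]_3=(X\setminus R)\cup(Y\setminus W)\cup(C\setminus D),&|R|=l-1,\ |W|=l+2,
\end{array}
$$
where $P,R\subseteq X$ and $Q,Z,W\subseteq Y$. Two vertices in consecutive layers are adjacent exactly when they agree in one coordinate and differ by one element in the other. The layers have heights $0,1,-2,3$ if $X=A$, and $0,-1,2,-3$ if $X=B$. Distinct staircases have only ties in common. Every vertex of height $\pm1$ is a vertex $[P,Z]_1$ of some staircase, and the ties adjacent to it are the vertices $[P,Z-z]_0$ with $z\in Z$.

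We start with $y=0$ and add weights in steps (I)--(V). Steps (I)--(IV) are performed in every staircase.

\begin{enumerate}[(I)]
\item Put $t(P,Q)=s(P,Q)$ if $X=A$, and $t(P,Q)=-s(Q,P)$ if $X=B$. Give each edge from $[P,Q]_0$ to layer $1$ the weight $t(P,Q)$. This establishes (Y1). The sum at each tie is $0$, since it has equally many neighbors of heights $1$ and $-1$. No later step changes an edge at a tie. The sum at $[P,Z]_1$ is now
$$\delta(P,Z)=\sum_{z\in Z}t(P,Z-z),$$
and the remaining steps must cancel it.

Call $[P,Z]_1$ \textit{exceptional} if $X=A$ and $P$ is a transversal. At any other vertex of layer $1$, the two terms arising from a full pair of $Z$ cancel, by (S2) if $X=A$ and by (S1) if $X=B$. Hence
\begin{equation}\label{terms}
\delta(P,Z)=\sum_{p\in M(Z)}t_p(P,Z),\qquad\text{where }t_p(P,Z)=t(P,Z\setminus p).
\end{equation}
At such a vertex, $t_p(P,Z)$ changes sign if we swap a mixed pair of $P$, or a mixed pair of $Z$ other than $p$. This follows from (S1) and (S2); when $X=B$, note that $Z\setminus p$ is not a transversal. In particular $|\delta(P,Z)|\leq h(Z)$. At an exceptional vertex, (S3) gives $|\delta(P,Z)|\leq j-1$. At every vertex of layer $1$, swapping a mixed pair of $P$ changes the sign of $\delta(P,Z)$.

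The numbers $h(P)$ and $h(Z)$ have different parities. So each vertex of layer $1$ falls under exactly one of (II), (III) and (IV).

\smallskip
\item Suppose that $h(P)>h(Z)$. This includes every exceptional vertex, since a set of size $j+1$ has a full pair. For each mixed pair $p$ of $P$, give the edge from $[P,Z]_1$ to $[P\setminus p,Z]_2$ the weight
$$-\delta(P,Z)/h(P).$$
The sum at $[P,Z]_1$ becomes $0$. At a vertex $[R,Z]_2$, these weights arrive two at a time from $[R+u,Z]_1$ and $[R+u',Z]_1$, where $\{u,u'\}$ is empty in $R$. They cancel because $R+u$ and $R+u'$ differ by a swap.

Each weight has absolute value at most $(j-1)/j$. For exceptional vertices this follows from (S3). For the others the absolute value is at most $h(Z)/h(P)\leq 1-1/h(P)$.

\smallskip
\item Suppose that $h(P)<h(Z)$ and $h(Z)\geq2$. Put $\lambda=(j-1)/j$ if $Z$ is a transversal, which requires $l=j-1$, and put $\lambda=1$ otherwise. Give each of the $l$ edges from $[P,Z]_1$ to layer $2$ the weight
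$$-\lambda\,\delta(P,Z)/l.$$
Since $\lambda h(Z)\leq j-1$, its absolute value is at most $(j-1)/l$. The sum at $[P,Z]_1$ becomes $0$ unless $Z$ is a transversal, in which case it becomes $\delta(P,Z)/j$.

Now consider $[R,Z]_2$ with $h(Z)\geq2$. The contributions from each empty pair of $R$ cancel as in (II). Let $\mathcal P$ be the family of sets $P=R\cup q$ with $q\in M(R)$ and $h(P)<h(Z)$. The sum at $[R,Z]_2$ is
$$-\frac{\lambda}{l}\sum_{P\in\mathcal P}\delta(P,Z).$$
For each $p'\in M(Z)$, give the edge from $[R,Z]_2$ to $[R,Z\cup p']_3$ the weight
\begin{equation}\label{third}
\frac{\lambda}{l\,(h(Z)-1)}\sum_{P\in\mathcal P}\ \sum_{p\in M(Z)\setminus\{p'\}}t_p(P,Z).
\end{equation}
Each $p$ occurs for $h(Z)-1$ choices of $p'$. So by (\ref{terms}), the sum at $[R,Z]_2$ becomes $0$.

At $[R,W]_3$, the weights (\ref{third}) arrive two at a time from $[R,W-z]_2$ and $[R,W-z']_2$, where $p'=\{z,z'\}$ is full in $W$. The sets $W-z$ and $W-z'$ differ by swapping $p'$. They have the same $\lambda$ and $\mathcal P$, and each $t_p$ with $p\neq p'$ changes sign, so the two weights cancel. The absolute value of (\ref{third}) is at most $h(R)/l\leq(l-1)/l$.

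\smallskip
\item The remaining case is $h(P)=0$ and $h(Z)=1$. Here $l$ is even, so $j\geq l\geq4$ by (S5). We use the notation of Lemma \ref{pure}.

If $X=A$, then $\delta(P,Z)=\sigma(P)$ at these vertices. For every $Z$ with $h(Z)=1$, and all $R\subset P$ with $P$ pure or not, add $-F(P,R)$ to the edge joining $[P,Z]_1$ to $[R,Z]_2$. By (F1), this cancels $\delta(P,Z)$ for pure $P$ and changes no other sum. By (F2), only edges with $h(P)\in\{0,2\}$ are affected. Those with $h(P)=0$ had no earlier weight. Those with $h(P)=2$ had weight at most $1/2$ in absolute value, from (II). So every altered weight has absolute value at most $3/4\leq(j-1)/j$.

If $X=B$, then $\delta(P,Z)=-g(Z)$ at these vertices, and $|g(Z)|=1$. Give each of the $l$ edges from $[P,Z]_1$ to layer $2$ the weight $g(Z)/l$. These edges had no earlier weight, and the sum at $[P,Z]_1$ becomes $0$. An $(l-1)$-set $R$ lies in exactly one pure $l$-set if $h(R)=1$, and in none otherwise. Also $g(Z)=0$ unless $h(Z)=1$. So the sum at $[R,Z]_2$ is now $g(Z)/l$ for all $Z$ if $h(R)=1$, and it is $0$ otherwise.

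For every $R$ with $h(R)=1$ and all $Z\subset W$, add $-F'(Z,W)/l$ to the edge joining $[R,Z]_2$ to $[R,W]_3$. By (F3), all sums in layers $2$ and $3$ are now $0$. Allowing for (\ref{third}), each weight altered in this way has absolute value at most
$$\frac1l+\frac{l+1}{2l}\leq\frac78<\frac{2j}{2j+1}.$$

\smallskip
\item If $k$ is even, then $l=j$ throughout and all sums are now $0$. The bounds in (II)--(IV) give (Y3), since $(j-1)/j\leq2j/(2j+1)$.

Let $k$ be odd. All weights so far have absolute value at most $1$. The only nonzero sums are the values $\delta(P,Z)/j$ at the vertices $u=[P,Z]_1$ of the two staircases $(X,Y,C)$ for which $Z$ is a transversal. Fix $c\in C$. Such a vertex $u=(X\setminus P)\cup(Y\setminus Z)$ is adjacent to
$$u'=P\cup Z\cup(C-c),$$
which is the vertex $[Y\setminus Z,X\setminus P]_1$ of the staircase $(Y,X,\{c\})$. The map $u\mapsto u'$ is injective. Give the unused edge $uu'$ the weight $-\delta(P,Z)/j$, which has absolute value at most $1$. The sum at $u$ becomes $0$.

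For each pair $p'$ of $Y$, add
$$\frac{1}{j(j-1)}\sum_{p\in M(Z)\setminus\{p'\}}t_p(P,Z)$$
to the edge from $u'$ to $[(Y\setminus Z)\setminus p',X\setminus P]_2$, where $t_p$ is computed in the staircase of $u$. These $j$ additions total $\delta(P,Z)/j$, so the sum at $u'$ returns to $0$. Each affected vertex of layer $2$ receives exactly two additions. They come from transversals $Z$ that differ by swapping $p'$, and so they cancel.

Each addition has absolute value at most $1/j$. Since $h(Y\setminus Z)=j\geq3$, the edge receiving it was previously weighted only in (II), with absolute value at most $(j-1)/j$. Hence $|y|\leq1$ everywhere.
\end{enumerate}

In both cases $y$ satisfies (Y1)--(Y3). Lemma \ref{criterion} now gives the two regular bipartite subgraphs, one of them of degree $\lceil k/2\rceil=\lfloor d/2\rfloor$.
\end{proof}

The construction does not reach $O_5$ and $O_6$, because Lemma \ref{tau} is false for $j=2$. Indeed, if opposite edges of $K_4$ have opposite signs, then the edges of one sign form a triangle. Theorem \ref{main} also does not settle the stronger conjecture of Meredith and Lloyd \cite{ML} that $O_d$ has $\lfloor d/2\rfloor$ edge-disjoint Hamiltonian cycles for all $d\geq4$.

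\begin{thebibliography}{99}

\bibitem{BR} M. A. Bahmanian and C. A. Rodger, Embedding factorizations for 3-uniform hypergraphs, \textit{J. Graph Theory} 73 (2013), 216--224.

\bibitem{Bar} Zs. Baranyai, On the factorization of the complete uniform hypergraph, in \textit{Infinite and Finite Sets}, Vol. I, North-Holland, 1975, 91--108.

\bibitem{Biggs72} N. Biggs, An edge-colouring problem, \textit{Amer. Math. Monthly} 79 (1972), 1018--1020.

\bibitem{Biggs79} N. Biggs, Some odd graph theory, \textit{Ann. New York Acad. Sci.} 319 (1979), 71--81.

\bibitem{CKLOT} B. Csaba, D. K\"uhn, A. Lo, D. Osthus and A. Treglown, Proof of the 1-factorization and Hamilton decomposition conjectures, \textit{Mem. Amer. Math. Soc.} 244 (2016), no. 1154.

\bibitem{FJ} A. Ferber and V. Jain, 1-factorizations of pseudorandom graphs, \textit{Random Structures Algorithms} 57 (2020), 259--278.

\bibitem{FW} S. Fiorini and R. J. Wilson, \textit{Edge-Colourings of Graphs}, Pitman, 1977.

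\bibitem{GR} C. Godsil and G. Royle, \textit{Algebraic Graph Theory}, Springer, 2001.

\bibitem{Hil} A. J. W. Hilton, Hamiltonian decompositions of complete graphs, \textit{J. Combin. Theory Ser. B} 36 (1984), 125--134.

\bibitem{JK} J. R. Johnson and H. A. Kierstead, Explicit 2-factorisations of the odd graph, \textit{Order} 21 (2004), 19--27.

\bibitem{ML} G. H. J. Meredith and E. K. Lloyd, The footballers of Croam, \textit{J. Combin. Theory Ser. B} 15 (1973), 161--166.

\bibitem{MNW} T. M\"utze, J. Nummenpalo and B. Walczak, Sparse Kneser graphs are Hamiltonian, \textit{J. London Math. Soc.} 103 (2021), 1253--1275.

\bibitem{PR} L. Perkovi\'c and B. Reed, Edge coloring regular graphs of high degree, \textit{Discrete Math.} 165/166 (1997), 567--578.

\bibitem{Sch} A. Schrijver, \textit{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\end{thebibliography}

\end{document}
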